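\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}

\title[Full Galois groups, uniformly in the degree]
{An elementary proof that polynomials with slowly growing coefficients have full Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a random monic polynomial of degree $n$ whose other coefficients are independent and uniform in $[-L,L]\cap\ZZ$. Bary-Soroker and Goldgraber proved that its Galois group is $S_n$ with probability tending to $1$ as $L\to\infty$, uniformly in $n$. We give a short elementary proof, which also bounds the exceptional probability by $O(L^{-c})$ with absolute constants.

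The proof shows, by one application of the Cauchy--Schwarz inequality, that modulo small primes $f$ factors like a random permutation. It needs no earlier theorem on random polynomials, and the alternating group requires no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

Van der Waerden \cite{vdW} proved that almost all integer polynomials of a given degree have the full symmetric group as their Galois group. More precisely, let
\begin{equation}\label{eq:f}
    f=X^n+\sum_{k=0}^{n-1}\zeta_kX^k,
\end{equation}
where the $\zeta_k$ are independent and uniform in $[-L,L]\cap\ZZ$, and let $G_f$ be the Galois group of $f$. (The statement $G_f=S_n$ will always include that $f$ is separable.) In the \emph{large box model}, where $n$ is fixed and $L\to\infty$, one has $\PP(G_f=S_n)\to1$. The reason is simple. The reductions of $f$ modulo several primes are nearly uniform and independent, each squarefree reduction exhibits a cycle type in $G_f$, and a few cycle types force $G_f=S_n$. Gallagher \cite{Gallagher} sharpened this argument with the large sieve, and Bhargava \cite{Bhargava} obtained the optimal bound $\PP(G_f\ne S_n)\ll_n L^{-1}$.

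In the \emph{restricted box model}, $L$ is fixed and $n\to\infty$. Bary-Soroker and Kozma \cite{BK} treated intervals whose length is divisible by four distinct primes. The four reductions are then exactly uniform and independent, and a comparison with random permutations gives $A_n\le G_f$ with high probability. For other intervals the law of a reduction is far from uniform. Given $f(0)\neq0$, the same conclusion was reached by Breuillard and Varj\'u \cite{BV} under the Riemann hypothesis for Dedekind zeta functions, and unconditionally by Bary-Soroker, Koukoulopoulos, and Kozma \cite{BKK} for intervals of length at least $35$. Recently, Kogler \cite{Kogler} proved irreducibility for random $0,1$ polynomials, and Blachar, Breuillard, and Kozma \cite{BBK} excluded $A_n$ for each fixed interval of length greater than $e^{12}$. The latter proof uses mixing estimates, the Balog--Szemer\'edi--Gowers theorem, and Sanders' form of Freiman's theorem, and its constants depend on the interval.

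Our goal is a simple proof of the following theorem, which lies between the two models.

\begin{theorem}[Bary-Soroker and Goldgraber \cite{BG}]\label{thm:main}
Let $f$ be as in \eqref{eq:f}, with $\zeta_0,\dots,\zeta_{n-1}$ independent and uniform in $[-L,L]\cap\ZZ$. Then $\PP(G_f=S_n)\to1$ as $L\to\infty$, uniformly in $n\geq1$.
\end{theorem}

The proof in \cite{BG} has three parts. Gallagher's large sieve bound covers $L\ge n^7$. In the remaining range, the eighty-page paper \cite{BKK} gives $A_n\le G_f$. Finally, square discriminants are shown to be rare, by the Stickelberger--Swan formula and the bounds of Porritt \cite{Porritt} and of Bienvenu and L\^e \cite{BL} for M\"obius exponential sums, which rest on Weil's Riemann hypothesis.

We use none of these. We show instead that van der Waerden's argument itself works uniformly in $n$. This gives more, namely a power saving with no condition on the position of the box.

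\begin{theorem}\label{thm:power}
There is an absolute constant $c>0$ with the following property. Let $n,L\ge1$, and let $f$ be as in \eqref{eq:f}, where the $\zeta_k$ are independent and each is uniform on some set of $L$ consecutive integers. Then
\[
    \PP(G_f\ne S_n)\ll L^{-c},
\]
with an absolute implied constant.
\end{theorem}

For $n\ge2$, a square discriminant implies $G_f\ne S_n$. Hence Theorem~\ref{thm:power} also contains the quantitative discriminant theorem of \cite{BG}, where the leading term of the bound is $2^{-(1/2-\delta)\log L/\log\log L}$.

The key point is that, although the law of $f\bmod p$ may be far from uniform, the \emph{degrees} of its irreducible factors have nearly the same law as in the uniform case (Proposition~\ref{prop:main}). To see this, we write a polynomial as $Ih$, with $I$ irreducible of a given large degree. The list of degrees does not depend on the choice of $I$, and averaging over $I$ removes the bias of the coefficients. In \S\ref{sec:final} we combine this with a 1993 theorem of \L uczak and Pyber \cite{LP} on random permutations. The appendix has a short proof of the weak form that we need, so the paper relies only on textbook results.

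The scheme of \S\ref{sec:final} is that of \cite{vdW} and \cite{BK}. The Fourier expansion of the law of $f\bmod p$ is used in \cite{BKK,BG}. Our use of the Cauchy--Schwarz inequality is Vinogradov's method of bilinear sums, and pairing it with $\ell^1$ bounds for Fourier coefficients is familiar from work on primes with restricted digits, such as \cite{Maynard}. For the factors of low degree, results in the spirit of Proposition~\ref{prop:main} were proved by He, Pham, and Xu \cite{HPX} for much more general coefficients.

\section{Factorization types for general measures}

\subsection{Fourier analysis on monic polynomials}
All implied constants are absolute. Let $p$ be a prime and put $e_p(t)=e^{2\pi it/p}$. In $\FF_p[X]$, let $V_d$ be the space of polynomials of degree less than $d$, let $\MM_d=X^d+V_d$, and let $\II_d\subseteq\MM_d$ be the set of irreducibles.

The \emph{type} $\tau(H)$ of $H\in\MM_n$ is the partition of $n$ formed by the degrees of its irreducible factors, with multiplicity. The type of a permutation is the partition formed by its cycle lengths. Throughout, $U$ is uniform in $\MM_n$ and $\sigma$ is uniform in $S_n$.

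We view $\xi=(\xi_0,\dots,\xi_{n-1})\in\FF_p^n$ as the linear form $\xi(\sum_k a_kX^k)=\sum_{k<n}\xi_ka_k$ on $\FF_p[X]$. For $\phi\colon\MM_n\to\mathbb{C}$, put $\widehat\phi(\xi)=\EE\big(\phi(U)e_p(\xi(U))\big)$. By Fourier inversion, $\phi(H)=\sum_\xi\widehat\phi(\xi)e_p(-\xi(H))$. Hence every random $F\in\MM_n$ satisfies
\begin{equation}\label{eq:inversion}
    |\EE\phi(F)-\EE\phi(U)|\le\sum_{\xi\ne0}w(\xi)\,|\widehat\phi(\xi)|,
    \qquad\text{where } w(\xi)=|\EE e_p(\xi(F))|.
\end{equation}

\subsection{Main technical result}

\begin{proposition}\label{prop:main}
Let $n\ge1$ and $\delta>0$. Let $F=X^n+\sum_{k<n}\zeta_kX^k\in\FF_p[X]$ have independent coefficients satisfying
\begin{equation}\label{eq:hyp}
    \sum_{t\in\FF_p\setminus\{0\}}|\EE e_p(t\zeta_k)|\le\delta^3,\qquad 0\le k<n.
\end{equation}
Then, for every set $\TT$ of partitions of $n$,
\begin{align}
    \PP(\tau(F)\in\TT)&=\PP(\tau(U)\in\TT)+O(\delta),\label{eq:A}\\
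    \PP(F\text{ is squarefree},\ \tau(F)\in\TT)&=\PP(\tau(\sigma)\in\TT)+O(\delta+1/p).\label{eq:B}
\end{align}
\end{proposition}

We prove this in \S\ref{sec:proofprop}, by sorting the frequencies $\xi$ according to the rank of the bilinear form $(g,h)\mapsto\xi(gh)$. There are two ingredients: a frequency of small rank is determined by few coordinates (Lemma~\ref{lem:few}), and a frequency of large rank produces cancellation (Lemma~\ref{lem:bilinear}).

\section{Bilinear sums}

\subsection{Auxiliary results}
For monic $Q$, let $\Lambda(Q)=\deg I$ if $Q$ is a positive power of an irreducible $I$, and let $\Lambda(Q)=0$ otherwise. Unique factorization and Gauss' formula \cite[Chapter 2]{Rosen} give, for $d\ge1$ and monic $R$,
\begin{equation}\label{eq:Lambda}
    \sum_{Q\mid R}\Lambda(Q)=\deg R,\qquad \sum_{Q\in\MM_d}\Lambda(Q)=p^d,
\end{equation}
and
\begin{equation}\label{eq:ppt}
    p^d-2p^{d/2}\le d\,|\II_d|\le p^d.
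\end{equation}
We also need a standard property of Hankel matrices.

\begin{lemma}\label{lem:hankel}
Suppose that the matrix $(u_{i+j})_{0\le i<a,\,0\le j<b}$ has rank at most $s$, where $0\le s<\min(a,b)$. If $u_t=0$ for all $t<s$, then $u_t=0$ for all $t<a+b-1-s$.
\end{lemma}

\begin{proof}
Let $u_t$ be the first nonzero term, if there is one. The antidiagonal $i+j=t$ has $\ell=\min(t+1,a,b,a+b-1-t)$ entries. The rows and columns through these entries form a submatrix that vanishes above its antidiagonal, so its determinant is $\pm u_t^\ell\ne0$. Thus $\ell\le s$. Since $t+1$, $a$, and $b$ all exceed $s$, we get $a+b-1-t\le s$.
\end{proof}

\subsection{The rank of a frequency}
In this subsection, fix $0<\delta\le1/4$ and an integer $d$ with $\delta n\le d\le(1-\delta)n$. The \emph{rank} of $\xi\in\FF_p^n$ is the rank of the bilinear form $(g,h)\mapsto\xi(gh)$ on $V_d\times V_{n-d}$, whose matrix is $(\xi_{i+j})$. For an integer $\rho\ge0$, put
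\[
    m_\rho=2(\rho+1)/\delta .
\]
Then $m_\rho\geq4\rho+1$, and
\begin{equation}\label{eq:dichotomy}
    n\le m_\rho\qquad\text{or}\qquad 2\rho<\delta n\le\min(d,n-d).
\end{equation}

\begin{lemma}\label{lem:few}
For each $\rho\ge0$ there is a set of at most $m_\rho$ coordinates such that any two frequencies of rank at most $\rho$ that agree in these coordinates are equal.
\end{lemma}

\begin{proof}
If $n\le m_\rho$, take all the coordinates. Otherwise, take the first $2\rho$ and the last $2\rho+1$. The difference of the two frequencies has rank at most $2\rho$, and its first $2\rho$ coordinates vanish. By \eqref{eq:dichotomy} and Lemma~\ref{lem:hankel} with $s=2\rho$, so do all its coordinates of index less than $n-1-2\rho$. The remaining ones vanish by assumption.
\end{proof}

\begin{lemma}\label{lem:bilinear}
If $\xi$ has rank $\rho$, then
\[
    B(\xi):=\frac{d}{p^n}\sum_{h\in\MM_{n-d}}\Big|\sum_{I\in\II_d}e_p(\xi(Ih))\Big|
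    \le m_\rho^{1/2}\,p^{-\rho/2}.
\]
\end{lemma}

\begin{proof}
Let $K=\{g\in V_d:\xi(gh)=0\text{ for all }h\in V_{n-d}\}$, so that $|K|=p^{d-\rho}$. For $g\in V_d\setminus K$, the sum of $e_p(\xi(gh))$ over $h\in\MM_{n-d}$ is zero. The Cauchy--Schwarz inequality in $h$ therefore gives
\begin{equation}\label{eq:CS}
    B(\xi)^2\le\frac{d^2}{p^{2d}}\,\#\{(I,I')\in\II_d^2: I-I'\in K\}.
\end{equation}
Let $R$ be uniform in a coset of $K$ contained in $\MM_d$. It suffices to show that
\begin{equation}\label{eq:coset}
    d\,\PP(R\in\II_d)\le m_\rho,
\end{equation}
since then, by \eqref{eq:ppt}, there are at most $(p^d/d)(m_\rho p^{d-\rho}/d)$ pairs in \eqref{eq:CS}. The bound \eqref{eq:coset} is trivial if $n\le m_\rho$, so we may assume that $2\rho<\min(d,n-d)$.

As $K$ has codimension $\rho$ in $V_d$, it contains some $A\ne0$ with $\deg A\le\rho$. Put $u_t=\xi(AX^t)$. The restriction of our bilinear form to $AV_{d-\rho}\times V_{n-d}$ has the $(d-\rho)\times(n-d)$ matrix $(u_{i+j})$, which thus has rank at most $\rho$. Since $A\in K$, we have $u_t=0$ for $t<n-d$. Lemma~\ref{lem:hankel} with $s=\rho$ extends this to all $t<n-1-2\rho$, which means that
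\[
    AV_{d-2\rho}\subseteq K.
\]
Consequently, if $Q$ is coprime to $A$ and $\deg Q<d-2\rho$, then $K$ maps onto $\FF_p[X]/(Q)$, and so $\PP(Q\mid R)=p^{-\deg Q}$.

We finish with Chebyshev's argument. Take expectations in $d=\sum_{Q\mid R}\Lambda(Q)$, keeping only these $Q$ and $Q=R$. With $J$ running over monic irreducibles, \eqref{eq:Lambda} gives
\begin{align*}
    d&\ge d\,\PP(R\in\II_d)+\sum_{\deg Q<d-2\rho}\frac{\Lambda(Q)}{p^{\deg Q}}
      -\sum_{J\mid A}\frac{\deg J}{p^{\deg J}-1}\\
     &\ge d\,\PP(R\in\II_d)+(d-2\rho-1)-\rho .
\end{align*}
Hence $d\,\PP(R\in\II_d)\le3\rho+1\le m_\rho$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:proofprop}
We may assume that $\delta\le1/4$. By independence, $w(\xi)=\prod_k|\EE e_p(\xi_k\zeta_k)|$. Suppose that a set $Z\subseteq\FF_p^n$ contains $0$ and that its elements are determined by a fixed set of at most $m$ coordinates. Bounding the factors at the other coordinates by $1$ and using \eqref{eq:hyp}, we get
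\begin{equation}\label{eq:weight}
    \sum_{\xi\in Z\setminus\{0\}}w(\xi)\le(1+\delta^3)^m-1\le\delta^3m\,e^{\delta^3m}.
\end{equation}

Let $\ind_\TT$ be the indicator function of the polynomials with type in $\TT$. If $n\le\delta^{-2}$, then \eqref{eq:A} follows from \eqref{eq:inversion} with $\phi=\ind_\TT$ and \eqref{eq:weight} with $Z=\FF_p^n$. So assume that $n>\delta^{-2}$. For $H\in\MM_n$, put
\[
    W_d(H)=d\cdot\#\{I\in\II_d:I\mid H\},\qquad
    W=\frac1n\sum_{\delta n\le d\le(1-\delta)n}W_d .
\]
Then $0\le W\le1$, since the degrees of the factors of $H$ add up to $n$. The sum has $(1-O(\delta))n$ terms. Each has $d>1/\delta$, so $\EE W_d(U)=d|\II_d|/p^d=1-O(\delta)$ by \eqref{eq:ppt}. Thus
\begin{equation}\label{eq:mass}
    \EE W(U)=1-O(\delta).
\end{equation}

Fix one such $d$ and let $\phi=\ind_\TT W_d$. Then
\[
    \widehat\phi(\xi)=\frac d{p^n}\sum_{h\in\MM_{n-d}}\ \sum_{I\in\II_d}\ind_\TT(Ih)\,e_p(\xi(Ih)).
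\]
The type of $Ih$ is that of $h$ with one more part $d$, so it does not depend on $I$. Therefore $|\widehat\phi(\xi)|\le B(\xi)$. Now group the frequencies in \eqref{eq:inversion} by rank. Lemma~\ref{lem:bilinear} bounds $B(\xi)$, while Lemma~\ref{lem:few} and \eqref{eq:weight} bound the total weight of each group. Since $m_\rho^{1/2}\le m_\rho$ and $\delta^3m_\rho\le(\rho+1)/8$, we obtain
\[
    |\EE\phi(F)-\EE\phi(U)|
    \le\sum_{\rho\ge0}\frac{\delta^3m_\rho^2\,e^{\delta^3m_\rho}}{p^{\rho/2}}
    \le4\delta\sum_{\rho\ge0}\frac{(\rho+1)^2e^{(\rho+1)/8}}{2^{\rho/2}}\ll\delta .
\]
Averaging over $d$, and using $W\le1$ and \eqref{eq:mass}, gives
\[
    \PP(\tau(F)\in\TT)\ge\EE(\ind_\TT W)(F)\ge\EE(\ind_\TT W)(U)-O(\delta)
    \ge\PP(\tau(U)\in\TT)-O(\delta).
\]
The same inequality for the complement of $\TT$ completes the proof of \eqref{eq:A}.

The passage to \eqref{eq:B} is standard; compare \cite{BG} for square factors and \cite{ABT} for permutations. By \eqref{eq:hyp} and Fourier inversion, $\zeta_k$ takes each value with probability at most $2/p$. For $D\in\MM_j$ with $j\le n/2$, the condition $D^2\mid F$ determines the lowest $2j$ coefficients of $F$ from the others. Hence, for $p\geq5$,
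\begin{equation}\label{eq:sqfree}
    \PP(F\text{ is not squarefree})\le\sum_{j\ge1}p^j(2/p)^{2j}\ll1/p .
\end{equation}
The bound $O(1/p)$ is trivial for $p<5$, and it applies to $U$ as well. If the partition $\lambda$ has $c_j$ parts equal to $j$, then \eqref{eq:ppt} and Cauchy's formula for the size of a conjugacy class give
\begin{equation}\label{eq:cauchy}
\begin{split}
    \PP(U\text{ is squarefree},\ \tau(U)=\lambda)
    &=\prod_j\binom{|\II_j|}{c_j}p^{-jc_j}\\
    &\le\prod_j\frac1{j^{c_j}c_j!}=\PP(\tau(\sigma)=\lambda).
\end{split}
\end{equation}
The differences between the two sides are nonnegative, and their sum over all $\lambda$ is $\PP(U\text{ is not squarefree})\ll1/p$. Together with \eqref{eq:A} and \eqref{eq:sqfree}, this proves \eqref{eq:B}.
\qed

\section{Proof of the main theorems}\label{sec:final}

\subsection{Theorem~\ref{thm:power} implies Theorem~\ref{thm:main}}
The set $[-L,L]\cap\ZZ$ consists of $2L+1$ consecutive integers. So $\PP(G_f\ne S_n)\ll(2L+1)^{-c}$, a bound independent of $n$.
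\qed

\subsection{Preliminaries for the proof of Theorem~\ref{thm:power}}
Dedekind's theorem states that if a monic $f\in\ZZ[X]$ is squarefree modulo $p$, then $f$ is separable and $G_f$ contains a permutation of type $\tau(f\bmod p)$.

Partitions $\lambda_1,\dots,\lambda_r$ of $n$ are said to \emph{invariably generate} $S_n$ if no proper subgroup of $S_n$ contains elements of all these types.

\begin{theorem}[\L uczak and Pyber \cite{LP}]\label{thm:LP}
There are absolute constants $r\ge1$ and $\beta>0$ such that, for every $n$, the types of $r$ independent uniform elements of $S_n$ invariably generate $S_n$ with probability at least $\beta$.
\end{theorem}

Appendix~\ref{app} contains a proof with $r=17$.

\subsection{Proof of Theorem~\ref{thm:power}}
Take $r$ and $\beta$ from Theorem~\ref{thm:LP}, and put $z=L^{1/(2r+4)}$. We may assume that $z$ is large. For a prime $p$, let $\tau_p$ be the type of $f\bmod p$ if this polynomial is squarefree, and a new symbol $*$ otherwise.

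Let $p_1,\dots,p_{2r}$ be distinct primes in $(z/2,z]$. Fix $i\le2r$, and condition on $f$ modulo $P=p_1\cdots p_{i-1}$. This determines $\tau_{p_1},\dots,\tau_{p_{i-1}}$. The coefficients remain independent, and each is uniform on an arithmetic progression with difference $P$ and at least $\lfloor L/P\rfloor\ge z^5/2$ terms. A nontrivial additive character modulo $p_i$ sums to zero over any $p_i$ consecutive terms, so its mean has absolute value at most $2p_i/z^5$. Thus $f\bmod p_i$ satisfies \eqref{eq:hyp} with $\delta=2/z$.

By \eqref{eq:B}, the conditional law of $\tau_{p_i}$ is within $O(1/z)$ of the law of $\tau(\sigma)$ in total variation. By induction on $i$, the law of $(\tau_{p_1},\dots,\tau_{p_{2r}})$ is within $O(1/z)$ of the law of $2r$ independent copies of $\tau(\sigma)$.

By the prime number theorem, there are $N\gg z/\log z$ disjoint sets $\calP_1,\dots,\calP_N$, each consisting of $r$ primes in $(z/2,z]$. Let $Y_j$ be the indicator of the event that the $\tau_p$, $p\in\calP_j$, are all different from $*$ and invariably generate $S_n$. Let $b\ge\beta$ be the probability in Theorem~\ref{thm:LP}. We have shown that
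\[
    \EE Y_j=b+O(1/z),\qquad \EE(Y_iY_j)=b^2+O(1/z)\quad(i\ne j).
\]
If $G_f\ne S_n$, then every $Y_j$ vanishes, by Dedekind's theorem. Therefore
\[
    \PP(G_f\ne S_n)\le\frac1{b^2}\,\EE\Big(\frac1N\sum_{j=1}^NY_j-b\Big)^2
    \ll\frac1N+\frac1z\ll\frac{\log z}{z}.
\]
This proves the theorem with $c=1/(2r+5)$.
\qed

\medskip
The value $r=17$ gives $c=1/39$. By the work of Pemantle, Peres, and Rivin \cite{PPR}, see also \cite{EFG}, one may take $r=4$, and hence $c=1/13$.

\appendix
\section{Proof of Theorem~\ref{thm:LP}}\label{app}

This appendix reproves a known result and may be skipped. An $n$-cycle, an $(n-1)$-cycle, and a transposition invariably generate $S_n$ for $n\geq2$. So with $r=17$ the probability is positive for each $n$, and we may assume that $n$ is large.

Let $c_j$ be the number of $j$-cycles of $\sigma$. We use the following classical consequences of Cauchy's formula \cite[Chapter 1]{ABTbook}. For $j\le n$ we have $\EE c_j=1/j$. The expected number of ordered pairs of distinct cycles of lengths $i$ and $j$ is $1/(ij)$ if $i+j\le n$, and $0$ otherwise. For fixed $k$ and $n\to\infty$, the variables $c_1,\dots,c_k$ converge in law to independent Poisson variables with means $1,\dots,1/k$.

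The first lemma is proved in \cite{LP} with another exponent. The idea of weighting by the number of short cycles goes back to Erd\H os' work on the multiplication table.

\begin{lemma}\label{lem:fix}
For $1\le k\le n/2$, the probability $i(n,k)$ that $\sigma$ has an invariant set of size $k$ is $O(k^{-1/12})$.
\end{lemma}

\begin{proof}
Let $\omega$ count the cycles of length at most $k$. For $x\in\{2/3,3/2\}$, let $v_m(x)$ be the mean of $x^\omega$ on $S_m$, with $v_0(x)=1$. Put $x_j=x$ for $j\le k$ and $x_j=1$ for $j>k$. The length of the cycle through a given point is uniform in $\{1,\dots,m\}$. Hence, for $m\ge k$,
\[
    m\,v_m(x)=\sum_{j=1}^mx_jv_{m-j}(x)\le\frac32\sum_{j<m}v_j(x)
    \le\frac32\exp\Big(\sum_{j=1}^m\frac{x_j}j\Big)\ll m\,k^{x-1}.
\]
The second inequality follows by expanding the exponential and using Cauchy's formula, as in \eqref{eq:cauchy}.

A given $k$-set is invariant with probability $\binom nk^{-1}$. In that case $\sigma$ acts on it and on its complement as independent uniform permutations. So, if $E$ is the event in the lemma, then $\EE(\ind_Ex^\omega)\le v_k(x)v_{n-k}(x)$. By the Cauchy--Schwarz inequality,
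\[
    \PP(E)^2\le v_n(3/2)\,v_k(2/3)\,v_{n-k}(2/3)\ll k^{1/2-1/3-1/3}=k^{-1/6}.\qedhere
\]
\end{proof}

The second lemma is from Dixon \cite{Dixon}.

\begin{lemma}\label{lem:cycle}
With probability tending to $1$ as $n\to\infty$, some power of $\sigma$ is a cycle of prime length at most $n/2$.
\end{lemma}

\begin{proof}
Let $q$ run over the primes in $((\log n)^2,n/2]$. The mean and the variance of $\sum_qc_q$ both equal $\sum_q1/q$, which tends to infinity by Mertens' theorem. So, with probability $1-o(1)$, there is a $q$-cycle for some $q$. The probability that, for some $q$, there is both a $q$-cycle and another cycle of length divisible by $q$ is at most $\sum_q\sum_{j\le n}1/(jq^2)\ll1/\log n$. Outside this event, raising $\sigma$ to the least common multiple of the other cycle lengths leaves a $q$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
By Lemma~\ref{lem:fix}, there is an absolute $k_0\geq1$ with $\sum_{k_0<k\le n/2}i(n,k)^{13}\le2^{-14}$. Let $\sigma_1,\dots,\sigma_{17}$ be independent and uniform in $S_n$, and consider five independent events:
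\begin{enumerate}[label=(\roman*)]
    \item each of $\sigma_1,\dots,\sigma_{13}$ has a fixed point, and there is no $k\in(k_0,n/2]$ such that each of them has an invariant set of size $k$;
    \item $\sigma_{14}$ has no cycle of length at most $k_0$;
    \item $\sigma_{15}$ has one fixed point and no other cycle of length at most $k_0$;
    \item some power of $\sigma_{16}$ is a cycle of prime length at most $n/2$;
    \item $\sigma_{17}$ is odd.
\end{enumerate}
For large $n$, all five have probability bounded away from $0$. Indeed, a fixed point exists with probability at least $1/2$, so (i) has probability at least $2^{-13}-2^{-14}$. For (ii) and (iii) use the Poisson limit, and for (iv) use Lemma~\ref{lem:cycle}.

Assume that all five events occur, and let $\Gamma\le S_n$ contain an element of each type $\tau(\sigma_i)$. By (i) and (ii), $\Gamma$ has no orbit of size at most $n/2$, so it is transitive. Conjugating within $\Gamma$, we see that the stabilizer of the point $1$ contains elements of the types of $\sigma_1,\dots,\sigma_{13}$ and $\sigma_{15}$. By (i) and (iii), this stabilizer has no orbit of size at most $n/2$ in $\{2,\dots,n\}$. Thus $\Gamma$ is doubly transitive, hence primitive.

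By Jordan's theorem \cite[Theorem 13.9]{Wielandt}, a primitive subgroup of $S_n$ containing a cycle of prime length at most $n-3$ contains $A_n$. So (iv) and (v) give $\Gamma=S_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT}
R.~Arratia, A.~D. Barbour, and S.~Tavar\'e.
\newblock On random polynomials over finite fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 114:347--368, 1993.

\bibitem{ABTbook}
R.~Arratia, A.~D. Barbour, and S.~Tavar\'e.
\newblock {\em Logarithmic combinatorial structures: a probabilistic approach}.
\newblock European Mathematical Society, 2003.

\bibitem{BG}
L.~Bary-Soroker and N.~Goldgraber.
\newblock Full {G}alois groups of polynomials with slowly growing coefficients.
\newblock {\em Bull. Lond. Math. Soc.}, 57:941--955, 2025.

\bibitem{BKK}
L.~Bary-Soroker, D.~Koukoulopoulos, and G.~Kozma.
\newblock Irreducibility of random polynomials: general measures.
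\newblock {\em Invent. Math.}, 233:1041--1120, 2023.

\bibitem{BK}
L.~Bary-Soroker and G.~Kozma.
\newblock Irreducible polynomials of bounded height.
\newblock {\em Duke Math. J.}, 169:579--598, 2020.

\bibitem{Bhargava}
M.~Bhargava.
\newblock Galois groups of random integer polynomials and van der {W}aerden's conjecture.
\newblock {\em Ann. of Math. (2)}, 201:339--377, 2025.

\bibitem{BL}
P.-Y. Bienvenu and T.~H. L\^e.
\newblock Linear and quadratic uniformity of the {M}\"obius function over $\FF_q[t]$.
\newblock {\em Mathematika}, 65:505--529, 2019.

\bibitem{BBK}
G.~Blachar, E.~Breuillard, and G.~Kozma.
\newblock Galois groups of random polynomials of large degree.
\newblock arXiv:2609.40123, 2026.

\bibitem{BV}
E.~Breuillard and P.~P. Varj\'u.
\newblock Irreducibility of random polynomials of large degree.
\newblock {\em Acta Math.}, 223:195--249, 2019.

\bibitem{Dixon}
J.~D. Dixon.
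\newblock The probability of generating the symmetric group.
\newblock {\em Math. Z.}, 110:199--205, 1969.

\bibitem{EFG}
S.~Eberhard, K.~Ford, and B.~Green.
\newblock Invariable generation of the symmetric group.
\newblock {\em Duke Math. J.}, 166:1573--1590, 2017.

\bibitem{Gallagher}
P.~X. Gallagher.
\newblock The large sieve and probabilistic {G}alois theory.
\newblock In {\em Analytic number theory}, Proc. Sympos. Pure Math. XXIV, pages 91--101. Amer. Math. Soc., 1973.

\bibitem{HPX}
J.~He, H.~T. Pham, and M.~W. Xu.
\newblock Universality for low degree factors of random polynomials over finite fields.
\newblock arXiv:2201.06156, 2022.

\bibitem{Kogler}
C.~Kogler.
\newblock The {O}dlyzko--{P}oonen conjecture on irreducibility of random polynomials.
\newblock arXiv:2609.26771, 2026.

\bibitem{LP}
T.~\L uczak and L.~Pyber.
\newblock On random generation of the symmetric group.
\newblock {\em Combin. Probab. Comput.}, 2:505--512, 1993.

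\bibitem{Maynard}
J.~Maynard.
\newblock Primes with restricted digits.
\newblock {\em Invent. Math.}, 217:127--218, 2019.

\bibitem{PPR}
R.~Pemantle, Y.~Peres, and I.~Rivin.
\newblock Four random permutations conjugated by an adversary generate $S_n$ with high probability.
\newblock {\em Random Structures Algorithms}, 49:409--428, 2016.

\bibitem{Porritt}
S.~Porritt.
\newblock A note on exponential-{M}\"obius sums over $\FF_q[t]$.
\newblock {\em Finite Fields Appl.}, 51:298--305, 2018.

\bibitem{Rosen}
M.~Rosen.
\newblock {\em Number theory in function fields}.
\newblock Graduate Texts in Mathematics 210. Springer, 2002.

\bibitem{vdW}
B.~L. van~der Waerden.
\newblock Die {S}eltenheit der reduziblen {G}leichungen und der {G}leichungen mit {A}ffekt.
\newblock {\em Monatsh. Math. Phys.}, 43:133--147, 1936.

\bibitem{Wielandt}
H.~Wielandt.
\newblock {\em Finite permutation groups}.
\newblock Academic Press, 1964.

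\end{thebibliography}

\end{document}
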